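\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Cb}{\overline C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\st}{st}

\title[Order intervals and volumes of simplices]{Order intervals and volumes of simplices\\
in divisible convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

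\begin{document}
\begin{abstract}
Tamburelli showed, by means of affine spheres, that the projective
simplices of an irreducible divisible convex domain have uniformly
bounded Holmes--Thompson volume. We give a short elementary proof. It
uses the order intervals of the cone over the domain, one compactness
argument, and Fubini's theorem. We also recover the consequence that a
closed convex projective manifold has positive simplicial volume
exactly when its domain is irreducible.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Straight simplices in hyperbolic space have bounded volume, and this
is why closed hyperbolic manifolds have positive simplicial volume
\cite{Gro82}. Convex projective manifolds have straight simplices as
well, but their geometry need not be negatively curved in any sense.
Tamburelli \cite{Tam26} recently proved that the volume bound survives
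as long as the domain is not a join. The purpose of this paper is to
obtain that theorem from elementary convexity.

A domain $\Omega\subset\RP^n$ is \emph{properly convex} if it is a
bounded convex open set of some affine chart. We write $\Aut(\Omega)$
for its group of projective automorphisms, and call $\Omega$
\emph{divisible} if some discrete subgroup of $\Aut(\Omega)$ has
compact quotient. Let $C\subset\R^{n+1}$ be an open convex cone with
projectivization $\Omega$. The domain is \emph{reducible} if
$C=C_1\times C_2$, where $C_1,C_2$ are open convex cones in two nonzero
complementary subspaces, and \emph{irreducible} otherwise. We denote by
$\Vol_{\mathrm{HT}}$ the Holmes--Thompson measure of the Hilbert metric
of $\Omega$.

\begin{mainresult}\label{thm:main}
Suppose that the properly convex domain $\Omega\subset\RP^n$, $n\geq2$,
is irreducible and that $\Aut(\Omega)$ acts cocompactly on it, as is
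the case when $\Omega$ is divisible. Then there is a finite constant
$V_\Omega$ such that every projective $n$-simplex
$\sigma\subset\overline\Omega$, degenerate or not, satisfies
\[
 \Vol_{\mathrm{HT}}(\sigma\cap\Omega)\leq V_\Omega .
\]
\end{mainresult}

For divisible domains and simplices with vertices in $\Omega$, this is
the main theorem of \cite{Tam26}. Ideal vertices and nondiscrete groups
require no extra work here. The topological application in \cite{Tam26}
concerns the simplicial volume $\|M\|$, the infimum of $\sum_j|a_j|$
over the real singular cycles $\sum_ja_j\tau_j$ in the fundamental
class of $M$.

\begin{maincorollary}\label{cor:simplicial}
The simplicial volume of a closed properly convex projective manifold
$\Gamma\backslash\Omega$ of dimension at least two is positive when
$\Omega$ is irreducible, and zero when $\Omega$ is reducible.
\end{maincorollary}

\subsection*{Related work}

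Bucher--Francaviglia--Rago \cite[Question~1.4]{BFR26} asked for the
positivity in Corollary~\ref{cor:simplicial}. It was known for strictly
convex domains, for symmetric domains, and for several relatively
hyperbolic examples; their introduction surveys these cases. Volumes of
projective simplices were studied earlier by Savage \cite{Sav82} and
Bucher-Karlsson \cite{Buc07} in cones of positive definite matrices.
Colbois--Vernicos--Verovic \cite{CVV08} showed that a bound on the area
of ideal triangles characterizes the Gromov hyperbolic Hilbert
geometries.

The closest work is \cite{Tam26}, which contains the only earlier proof
of the volume bound that we know. That proof shows that the Blaschke
metric has negative Ricci curvature, deduces a gap for the singular
values of automorphisms, proves a packing estimate for the dual domain,
and returns to $\Omega$ by duality of Funk volumes. We use none of
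these results, and we do not reprove the curvature theorem. We do keep
the overall plan of \cite{Tam26}: quantify the failure of $C$ to split,
then use a gap between logarithmic coordinates to show that two points
of large density are close. Our Propositions~\ref{prop:growth}
and~\ref{prop:decay} play the roles of Proposition~3.6 and Lemma~4.5
there. The new ingredient is the monotone function \eqref{eq:psi},
which makes both steps short.

Some of the tools are classical. Recentring by automorphisms and
finding a product in the limit is an idea of Benz\'ecri \cite{Ben60}.
Order intervals are the Macbeath regions \cite{Mac52} of the cone, and
Macbeath regions have been used to estimate Hilbert volumes by
Vernicos--Walsh \cite{VW18}. Lemma~\ref{lem:fubini} is a crude form of
the Rogers--Shephard inequality for sections and projections
\cite{RS58}.

\subsection*{Strategy of the proof}

For $z\in C$, consider the order interval $K(z)=\Cb\cap(z-\Cb)$. The
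reciprocal of its volume is comparable to the Holmes--Thompson density,
and $K(z)$ can only grow when a vector of $\Cb$ is added to $z$.

Two examples show how this growth detects a splitting. If $C$ is an
orthant, then $K(z)$ is a box. Moving $z$ along a coordinate subspace
$E$ leaves the image of the box in the quotient by $E$ unchanged. If
instead $C$ consists of the positive definite $2\times2$ matrices and
$E$ is spanned by $\diag(1,0)$, then the image of $K(\diag(s,1))$ in
the quotient by $E$ has area proportional to $\sqrt s$.

In general we follow two such projections along a segment. If neither
volume changes, the cone splits. For an irreducible cone, compactness
therefore gives a definite change over a definite length, and iteration
gives a power law. On a simplex, the two volumes are controlled by the
density at two points. The power law then forces the density to decay
exponentially in logarithmic barycentric coordinates, away from a point
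where it is nearly maximal. Integrating this bound proves the theorem.

\subsection*{Organization of the paper}

Order intervals and the associated density are introduced in
Section~\ref{sec:prelim}. The power law is proved in
Section~\ref{sec:split}, and Theorem~\ref{thm:main} in
Section~\ref{sec:decay}. Section~\ref{sec:simplicial} recalls the
deduction of Corollary~\ref{cor:simplicial}.

\subsection*{AI declaration}

The proof and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

Put $N=n+1$, and let $G$ be the group of linear automorphisms of $C$.
It contains the positive scalars and maps onto $\Aut(\Omega)$. We
assume throughout that $\Aut(\Omega)$ acts cocompactly, so there is a
compact set $Q\subset C$ with $GQ=C$. We write $|A|$ for the Lebesgue
measure of a subset of a vector space, and $[z]$ for the projective
class of $z$.

\subsection{Order intervals}

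Write $x\leq y$ when $y-x\in\Cb$, and for $z\in\Cb$ set
\[
 K(z)=\{y\in\R^N:0\leq y\leq z\}.
\]
We need three properties of these sets.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item $K(z)$ is compact and convex, and $K(gz)=gK(z)$ for $g\in G$.
\item $K(z)+K(z')\subset K(z+z')$. In particular, $K(z)\subset K(z')$
 when $z\leq z'$.
\item If $z\in C$, then $K(z)$ contains a neighbourhood of $0$ in
 $\Cb$, so it has nonempty interior. The map $z\mapsto K(z)$ is
 continuous on $C$ for the Hausdorff topology.
\end{enumerate}
To see that $K(z)$ is bounded, fix a linear form $\ell$ that is
positive on $\Cb\setminus\{0\}$. Its sublevel sets in $\Cb$ are
compact, and $\ell\leq\ell(z)$ on $K(z)$. For continuity, let
$0<\eta<1$. Every $z'$ close enough to $z\in C$ satisfies
$(1-\eta)z\leq z'\leq(1+\eta)z$, and hence
$(1-\eta)K(z)\subset K(z')\subset(1+\eta)K(z)$. The other assertions
follow at once from the definition.

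\subsection{An invariant density}

The differential of $C\to\Omega$ at $z$ identifies $T_{[z]}\Omega$ with
$\R^N/\R z$. Define
\begin{equation}\label{eq:mu}
 \mu_z(Y_1,\ldots,Y_n)=\frac{|\det(Y_1,\ldots,Y_n,z)|}{|K(z)|}.
\end{equation}
This depends only on the classes of the $Y_i$ modulo $z$, and it can be
computed in any linear coordinates. By (K1), it is unchanged when an
element of $G$, for instance a positive scalar, is applied to $z$ and
to all the $Y_i$. It therefore defines an $\Aut(\Omega)$-invariant
density $\mu$ on $\Omega$, which is positive and continuous by (K3).

In a chart, the Holmes--Thompson density is a constant times the volume
of the dual unit ball of the Hilbert norm. That norm is continuous and
invariant, so the density is too. Its ratio to $\mu$ is a continuous
invariant function, and cocompactness gives a constant $c_\Omega$ with
\begin{equation}\label{eq:compare}
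 \Vol_{\mathrm{HT}}\leq c_\Omega\,\mu .
\end{equation}

\section{Projected order intervals and cone splitting}\label{sec:split}

A \emph{configuration} is a quadruple $\xi=(u,w,E,F)$, where $E$ and
$F$ are nonzero linear subspaces of $\R^N$ and
\[
 \dim E+\dim F=N,\qquad u\in E\cap\Cb,\qquad w\in F\cap\Cb,\qquad
 u+w\in C.
\]
We allow $E\cap F\neq0$, because we shall need a compact space of
configurations. Let $\pi_E$ and $\pi_F$ be the quotient maps onto
$\R^N/E$ and $\R^N/F$. For $s>0$ the vectors $su+w$ and $u+w/s$ lie in
$C$, so we may define
\begin{equation}\label{eq:psi}
 \psi_\xi(s)=\frac{|\pi_EK(su+w)|}{|\pi_FK(u+w/s)|}>0.
\end{equation}
Only ratios $\psi_\xi(s')/\psi_\xi(s)$ will matter, and these do not
depend on how Lebesgue measure is normalized on the two quotients. By
(K2), the numerator in \eqref{eq:psi} is nondecreasing in $s$ and the
denominator is nonincreasing. Thus $\psi_\xi$ is nondecreasing.

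\begin{lemma}\label{lem:split}
If $\psi_\xi$ is constant for some configuration $\xi$, then $\Omega$
is reducible.
\end{lemma}

\begin{proof}
By monotonicity, the numerator and the denominator in \eqref{eq:psi}
are both constant. Nested convex bodies of equal volume coincide, so
$\pi_FK(u+sw)$ and $\pi_EK(su+w)$ do not depend on $s>0$. As
$s\downarrow0$, the compact sets $K(u+sw)$ decrease to $K(u)$, so their
images decrease to $\pi_FK(u)$. The same holds with the two sides
exchanged. Hence
\begin{equation}\label{eq:frozen}
 \pi_FK(u+sw)=\pi_FK(u),\qquad \pi_EK(su+w)=\pi_EK(w)
 \qquad\text{for all }s>0.
\end{equation}

Since $sK(w)\subset K(u+sw)$, the first identity shows that
$s\,\pi_FK(w)$ stays bounded as $s\to\infty$. This means that
$K(w)\subset F$. In the same way $K(u)\subset E$. Therefore $\pi_F(E)$
contains $\pi_FK(u)=\pi_FK(u+w)$, which has nonempty interior. It
follows that $E+F=\R^N$, and the sum is direct by the condition on
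dimensions.

Let $P$ be the projection onto $E$ along $F$. As $K(u)\subset E$, the
first identity in \eqref{eq:frozen} gives $PK(u+w)=K(u)\subset\Cb$. By
(K3), every vector of $\Cb$ has a positive multiple in $K(u+w)$, so
$P\Cb\subset\Cb$. Likewise $(\id-P)\Cb\subset\Cb$. Thus
$\Cb=(\Cb\cap E)\times(\Cb\cap F)$, and taking interiors splits $C$.
\end{proof}

\begin{proposition}\label{prop:growth}
If $\Omega$ is irreducible, there is $\varepsilon>0$ such that
\[
 \psi_\xi(R)\geq\tfrac12R^{\varepsilon}\,\psi_\xi(1)
 \qquad\text{for every configuration $\xi$ and every $R\geq1$.}
\]
\end{proposition}

\begin{proof}
Let $X$ be the set of configurations with $u+w\in Q$. It is compact:
the subspaces range over finitely many Grassmannians, the conditions
defining $X$ are closed, and $\ell(u),\ell(w)\leq\max_Q\ell$.

Identify each quotient with an orthogonal complement. The volume of an
orthogonal projection of a convex body is jointly continuous in the
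body and the subspace. So by (K3), $\psi_\xi(s)$ is continuous in $\xi$
for each $s$, and the sets
\[
 U_m=\bigl\{\xi\in X:\psi_\xi(m)>(1+1/m)\,\psi_\xi(1/m)\bigr\},
 \qquad m=2,3,\ldots,
\]
are open. They increase with $m$ because $\psi_\xi$ is nondecreasing,
and they cover $X$ because no $\psi_\xi$ is constant, by
Lemma~\ref{lem:split}. Hence $U_m=X$ for some $m$. By (K1),
$\psi_{g\xi}$ is a constant multiple of $\psi_\xi$ for $g\in G$. Since
$GQ=C$, the inequality defining $U_m$ holds for every configuration.

Given $\xi$ and $t>0$, apply this inequality to $(tu,w,E,F)$, whose
function is $s\mapsto t^{-\dim E}\psi_\xi(ts)$. We obtain
\[
 \psi_\xi(mt)\geq m^{2\varepsilon}\,\psi_\xi(t/m),
 \qquad\text{where $\varepsilon>0$ is defined by }
 m^{2\varepsilon}=1+1/m.
\]
Choose the integer $k\geq0$ with $m^{2k}\leq R<m^{2k+2}$. Then
\[
 \psi_\xi(R)\geq\psi_\xi(m^{2k})\geq m^{2k\varepsilon}\psi_\xi(1)
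 \geq m^{-2\varepsilon}R^\varepsilon\psi_\xi(1)
 \geq\tfrac12R^\varepsilon\psi_\xi(1).\qedhere
\]
\end{proof}

\section{Decay of the density on a simplex}\label{sec:decay}

In this section $\Omega$ is irreducible and $\varepsilon$ is the
constant of Proposition~\ref{prop:growth}. Let
$\sigma\subset\overline\Omega$ be a nondegenerate $n$-simplex. Lift its
vertices to a basis $v_1,\ldots,v_N\in\Cb$, and take coordinates and
volumes with respect to this basis. The closed positive orthant then
lies in $\Cb$. So each $x\in\R^N_{>0}$ lies in $C$, and $K(x)$ contains
the box $B(x)=\prod_i[0,x_i]$. Put
\[
 f(x)=\frac{x_1\cdots x_N}{|K(x)|}\in(0,1].
\]
This function is invariant under scaling of $x$. Parametrize the
interior of $\sigma$ by $x=(e^{t_1},\ldots,e^{t_n},1)$. Since
$\partial x/\partial t_i=x_iv_i$, formula \eqref{eq:mu} gives
\begin{equation}\label{eq:integral}
 \mu(\sigma\cap\Omega)=\int_{\R^n}f(e^{t_1},\ldots,e^{t_n},1)\,dt.
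\end{equation}

For $I\subset\{1,\ldots,N\}$, let $\R^I$ be the span of the $v_i$ with
$i\in I$, let $p_I$ be the coordinate projection onto $\R^I$, and write
$x^I=\prod_{i\in I}x_i$.

\begin{lemma}\label{lem:fubini}
For $x\in\R^N_{>0}$ and every nonempty proper subset $I$,
\[
 x^I\leq|p_IK(x)|\leq\frac{2^Nx^I}{f(x)}.
\]
\end{lemma}

\begin{proof}
The lower bound follows from $B(x)\subset K(x)$. Let $J$ be the
complement of $I$. By (K2), we have $K(x)+B(x)\subset K(2x)$. So over
each point of $p_IK(x)$, the fibre of $K(2x)$ contains a translate of
the box $B(x)\cap\R^J$, whose volume is $x^J$. Fubini's theorem gives
\[
 x^J\,|p_IK(x)|\leq|K(2x)|=2^N|K(x)|=\frac{2^Nx^Ix^J}{f(x)}.\qedhere
\]
\end{proof}

Write $\one=(1,\ldots,1)$ and $d(x)=\max_{i,j}\log(x_i/x_j)$.

\begin{proposition}\label{prop:decay}
Every $x\in\R^N_{>0}$ satisfies
$f(x)f(\one)\leq2\cdot4^N e^{-\varepsilon d(x)/n}$.
\end{proposition}

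\begin{proof}
Put $R=e^{d(x)/n}$. When the $n+1$ numbers $\log x_i$ are sorted, two
consecutive ones differ by at least $\log R$. After scaling $x$, we can
therefore partition the indices into nonempty sets $I$ and $J$ with
\[
 x_i\geq R\quad(i\in I),\qquad x_j\leq1\quad(j\in J).
\]
Consider the configuration $\xi$ given by
\[
 u=\sum_{i\in I}v_i,\qquad w=\sum_{j\in J}x_jv_j,\qquad
 E=\R^I,\qquad F=\R^J.
\]
We may identify $\pi_E$ with $p_J$ and $\pi_F$ with $p_I$. We have
$Ru+w\leq x$ and $u+w\leq\one$. Use these two inequalities with (K2)
and the upper bound of Lemma~\ref{lem:fubini}, and apply the lower
bound of that lemma at $u+w/R$ and at $u+w$. This gives
\begin{align*}
 \psi_\xi(R)&=\frac{|p_JK(Ru+w)|}{|p_IK(u+w/R)|}
   \leq|p_JK(x)|\leq\frac{2^Nx^J}{f(x)},\\
 \psi_\xi(1)&=\frac{|p_JK(u+w)|}{|p_IK(u+w)|}
   \geq\frac{x^J}{|p_IK(\one)|}\geq\frac{x^Jf(\one)}{2^N}.
\end{align*}
By Proposition~\ref{prop:growth},
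\[
 \tfrac12R^\varepsilon\leq\frac{\psi_\xi(R)}{\psi_\xi(1)}
 \leq\frac{4^N}{f(x)f(\one)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Degenerate simplices have measure zero, so let $\sigma$ be as above.
Choose $y\in\R^N_{>0}$ with $f(y)\geq\frac12\sup f$. Replacing each
lift $v_i$ by $y_iv_i$ does not change $\sigma$, and it replaces $f(x)$
by $f(y_1x_1,\ldots,y_Nx_N)$. We may thus assume that
$f(\one)\geq\frac12\sup f$. Proposition~\ref{prop:decay} now gives
\[
 f(x)^2\leq2f(x)f(\one)\leq4^{N+1}e^{-\varepsilon d(x)/n}.
\]
For $x=(e^{t_1},\ldots,e^{t_n},1)$ we have $d(x)\geq\|t\|_\infty$. So
by \eqref{eq:compare} and \eqref{eq:integral},
\[
 \Vol_{\mathrm{HT}}(\sigma\cap\Omega)
 \leq2^{N+1}c_\Omega\int_{\R^n}e^{-\varepsilon\|t\|_\infty/(2n)}\,dt
 =2^{N+1}c_\Omega\,n!\left(\frac{4n}{\varepsilon}\right)^{n}.
\]
Neither $c_\Omega$ nor $\varepsilon$ depends on $\sigma$.
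\end{proof}

\section{Application to simplicial volume}\label{sec:simplicial}

We follow \cite[Section~6]{Tam26}, removing the two uses of the affine
sphere made there. Let $M=\Gamma\backslash\Omega$, and lift $\Gamma$ to
the elements of $G$ with determinant $\pm1$. Simplicial volume is
multiplicative under finite covers, and for nonorientable manifolds it
is defined so that this remains true. We may therefore assume that $M$
is oriented and pass to finite covers freely.

\begin{proof}[Proof of Corollary~\ref{cor:simplicial}]
Suppose first that $\Omega$ is irreducible. For $p\in\Omega$, let
$\lambda(p)\in C$ be the lift with $|K(\lambda(p))|=1$. The map
$\lambda$ is continuous and $\Gamma$-equivariant. For a singular
simplex $\tau$ in $\Omega$ with vertices $p_0,\ldots,p_k$, put
\[
 \tau_r(t)=\Bigl[(1-r)\lambda(\tau(t))+r\sum_it_i\lambda(p_i)\Bigr],
 \qquad0\leq r\leq1.
\]
This homotopy is equivariant and respects faces. Hence
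$\st(\tau)=\tau_1$ induces a chain map on $M$ that is chain homotopic
to the identity and takes values in smooth chains. When $k=n$, either
$\tau_1$ is a diffeomorphism onto a projective simplex or its Jacobian
vanishes identically. Take a smooth positive volume form $\omega$ on
$M$ bounded by the Holmes--Thompson density. By
Theorem~\ref{thm:main}, any fundamental cycle $\sum_ja_j\tau_j$
satisfies
\[
 0<\int_M\omega=\sum_ja_j\int_{\st(\tau_j)}\omega
 \leq V_\Omega\sum_j|a_j|.
\]
Thus $\|M\|>0$.

Now suppose that $\Omega$ is reducible. The extreme rays of $\Cb$
generate it, and in any product decomposition each of them lies in one
factor. So any two decompositions have a common refinement, and there
is a unique finest one, whose factors $\Gamma$ permutes. After passing
to a finite cover, $\Gamma$ preserves both summands of a nontrivial
splitting $\R^N=E\oplus F$ of $C$. The maps $e^t\id_E\oplus\id_F$
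belong to $G$ and commute with $\Gamma$, so they induce a nontrivial
flow on $M$. The domain $\Omega$ carries a smooth
$\Aut(\Omega)$-invariant Riemannian metric \cite{Vin63}, for which this
flow is isometric. Its closure in the isometry group of $M$ is a torus
of positive dimension, which contains a circle. By Yano's theorem
\cite{Yan82}, a closed oriented manifold with a nontrivial smooth
circle action has zero simplicial volume. Hence $\|M\|=0$.
\end{proof}

\begin{thebibliography}{CVV08}

\bibitem[Ben60]{Ben60}
J.-P.~Benz\'ecri,
\emph{Sur les vari\'et\'es localement affines et localement projectives},
Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem[Buc07]{Buc07}
M.~Bucher-Karlsson,
\emph{Simplicial volume of locally symmetric spaces covered by
$\mathrm{SL}_3\R/\mathrm{SO}(3)$},
Geom. Dedicata \textbf{125} (2007), 203--224.

\bibitem[BFR26]{BFR26}
M.~Bucher, S.~Francaviglia, and G.~Rago,
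\emph{Angle cocycles, Euler characteristic, and simplicial volume of
smooth manifolds}, arXiv:2610.32342.

\bibitem[CVV08]{CVV08}
B.~Colbois, C.~Vernicos, and P.~Verovic,
\emph{Area of ideal triangles and Gromov hyperbolicity in Hilbert
geometry}, Illinois J. Math. \textbf{52} (2008), 319--343.

\bibitem[Gro82]{Gro82}
M.~Gromov,
\emph{Volume and bounded cohomology},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem[Mac52]{Mac52}
A.~M.~Macbeath,
\emph{A theorem on non-homogeneous lattices},
Ann. of Math. (2) \textbf{56} (1952), 269--293.

\bibitem[RS58]{RS58}
C.~A.~Rogers and G.~C.~Shephard,
\emph{Convex bodies associated with a given convex body},
J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem[Sav82]{Sav82}
R.~P.~Savage, Jr.,
\emph{The space of positive definite matrices and Gromov's invariant},
Trans. Amer. Math. Soc. \textbf{274} (1982), 239--263.

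\bibitem[Tam26]{Tam26}
A.~Tamburelli,
\emph{Positivity of simplicial volume of convex projective manifolds},
arXiv:2611.20237.

\bibitem[VW18]{VW18}
C.~Vernicos and C.~Walsh,
\emph{Flag-approximability of convex bodies and volume growth of
Hilbert geometries}, arXiv:1809.09471.

\bibitem[Vin63]{Vin63}
\`E.~B.~Vinberg,
\emph{The theory of convex homogeneous cones},
Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.

\bibitem[Yan82]{Yan82}
K.~Yano,
\emph{Gromov invariant and $S^1$-actions},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 493--501.

\end{thebibliography}
\end{document}
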